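\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\supp}{\mathit{support}}
\newcommand{\weight}{\mathit{weight}}
\newcommand{\fhw}{\mathit{fhw}}
\newcommand{\ghw}{\mathit{ghw}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pc}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Open Question}

\title{Tight Bounds for Fractional Covers of Hypergraphs\\ with Bounded Multi-Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that any $c$ edges of a hypergraph share at most $d$ vertices. Gottlob, Lanzinger, Pichler and Razgon showed that a fractional edge cover of weight at most $k$ can then be replaced by one that uses at most $h(c,d,k)$ edges. We determine the growth of the optimal function $h$. For fixed $c\ge2$ and $d\ge1$ and integer $k$, it is $A_{s+1}(\Theta(k))$, where $s=\min\{c,d+1\}$ and $A_i$ is level $i$ of the Ackermann hierarchy. Except for three pairs $(c,d)$, we show that the argument $\Theta(k)$ is $k\pm O(\log^*k)$. In spite of this growth, fractional hypertree width at most $k$ can be checked on these hypergraphs in time $f(c,d,k)\cdot n^{O(k)}$, and the exponent is optimal under the Exponential Time Hypothesis. We also answer the two open questions and prove the conjecture of Gottlob et al.
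\end{abstract}

\section{Introduction}\label{sec:intro}

Fractional edge covers govern the size of relational joins~\cite{AGM}. They also define fractional hypertree width ($\fhw$), a central structural measure for constraint satisfaction and query answering~\cite{GM}. An optimal fractional cover is easy to compute, but it may spread a small total weight over very many edges. This is an obstacle for algorithms that have to search through all covers of a given weight. We begin with the relevant notions.

\begin{definition}
Let $H=(V,E)$ be a hypergraph and let $\gamma\colon E\to\mathbb R_{\ge0}$. The \emph{weight of a vertex} $v$ is $\sum_{e\ni v}\gamma(e)$, and $B(\gamma)$ is the set of vertices of weight at least $1$. We call $\gamma$ a \emph{(fractional edge) cover} of $X\subseteq V$ if $X\subseteq B(\gamma)$. We put $\weight(\gamma)=\sum_e\gamma(e)$ and $\supp(\gamma)=\{e\mid\gamma(e)>0\}$. The least weight of a cover of $X$ is $\rho_H^*(X)$, and $\rho^*(H)=\rho^*_H(V)$ is the \emph{cover number} of $H$. Finally, $H$ is a \emph{$(c,d)$-hypergraph} if any $c$ of its edges have at most $d$ common vertices.
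\end{definition}

\begin{example}[\cite{FGP,GLPR}]\label{ex:star}
For $n\ge2$, let $H_n$ be the $(2,1)$-hypergraph with the edges $e_0=\{v_1,\dots,v_n\}$ and $e_i=\{v_0,v_i\}$ for $1\le i\le n$. Weight $1-1/n$ on $e_0$ and $1/n$ on every other edge gives an optimal cover, so $\rho^*(H_n)=2-1/n$. A cover that omits $e_0$ has weight at least $n$. A cover that omits another edge needs weight $1$ on $e_0$ and a further unit for $v_0$. Hence every cover of weight less than $2$ uses all $n+1$ edges.\hfill$\diamond$
\end{example}

Let $h(c,d,k)$ be the least number with the following property: for every $(c,d)$-hypergraph and every $\gamma$ of weight at most $k$, the set $B(\gamma)$ has a cover of weight at most $k$ with at most $h(c,d,k)$ edges in its support. The main theorem of Gottlob, Lanzinger, Pichler and Razgon~\cite{GLPR} says that $h(c,d,k)$ is finite for rational $k$. Their bound is implicit and comes from a recursion whose nesting depth grows with $c$. For $d=0$, that is, for bounded degree, a result of F\"uredi~\cite{Furedi} gives $h(c,0,k)\le(c-1)k$. For $d\ge1$ we know of no later improvement of the upper bound, and of no superlinear lower bound for integer $k$.

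The finiteness of $h$ is used in~\cite{GLPR} to check $\fhw(H)\le k$ for $(c,d)$-hypergraphs in polynomial time. The degree of the polynomial grows with $h(c,d,k)$. In unrestricted hypergraphs the problem is NP-complete for $k=2$~\cite{FGP,JACM}. Subsequent work gave approximation algorithms for $\fhw$ and for its integral counterpart, generalized hypertree width ($\ghw$)~\cite{LR,KLSSX}. It also gave exact fixed-parameter algorithms for the case where both rank and degree are bounded~\cite{LRU}.

Our goal is to find the true size of $h$ and the true cost of checking $\fhw$. Let $A_2(n)=2^n$, let $A_3$ be the tower function, and let $A_4,A_5,\dots$ be the further levels of the Ackermann hierarchy. Our results are as follows.

\begin{itemize}
\item Let $c\ge2$, $d\ge1$ and $s=\min\{c,d+1\}$. For integer $k\to\infty$ we prove
\[
h(c,d,k)=A_{s+1}\bigl(k\pm O(\log^*k)\bigr)\qquad\text{if }c+d\ge5
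\]
(Theorem~\ref{thm:main}). For the remaining pairs $(2,1)$, $(2,2)$ and $(3,1)$, we prove that $h(c,d,k)$ is a tower whose height lies between $k/6-O(1)$ and $k+O(\log^*k)$. In particular, $h$ is not primitive recursive. The upper bound is explicit for every rational $k$, and a version of it holds for the larger family of semi-ladder-free hypergraphs.

\item We check $\fhw(H)\le k$ and $\ghw(H)\le k$ in time $f(c,d,k)\cdot\|H\|^{O(k)}$, with an absolute constant in the exponent (Theorem~\ref{thm:alg}). Thus $h$ disappears from the exponent.

\item Both problems are W$[t]$-hard for all $t$ even on graphs, and the exponent $O(k)$ is optimal under the Exponential Time Hypothesis (Theorem~\ref{thm:whard}). Computing $\fhw$ exactly is NP-hard for $(2,1)$-hypergraphs of width at most $3$ (Theorem~\ref{thm:nphard}). Under standard assumptions, this answers both open questions of~\cite{GLPR} in the negative.

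\item The bounds carry over to fractional hitting sets (Corollary~\ref{cor:hit}). No such bounds exist for bounded VC dimension, as was conjectured in~\cite{GLPR} (Proposition~\ref{prop:vc}).
\end{itemize}

Section~\ref{sec:prelim} collects notation and basic facts. Section~\ref{sec:tech} states the main combinatorial result, reduces it to two theorems on the distribution of cover numbers, and proves these theorems. Section~\ref{sec:apps} contains the algorithm, the hardness results and the extensions. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{General notation.}
We write $[n]=\{1,\dots,n\}$, and $F^{(n)}$ denotes the $n$-th iterate of a function $F$. For integers $n\ge0$ and $i\ge2$ define
\[
A_2(n)=2^n,\qquad A_{i+1}(0)=1,\qquad A_{i+1}(n+1)=A_i(A_{i+1}(n)).
\]
A real argument $t$ is replaced by $\max\{0,\lfloor t\rfloor\}$. We write $\log^*t$ for the least $n$ with $A_3(n)\ge t$. We shall use the elementary inequalities $A_{i+1}(n)\ge A_i(n)$, $A_i(n+1)\ge2A_i(n)$ and $A_{i+1}(n+1)\ge2^{A_{i+1}(n)}$. They imply $A_i(4n)\ge A_i(n)^4$ for $n\ge1$. In Section~\ref{sec:tech}, all constants may depend on $c$ and $d$, and they are effectively computable.

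\paragraph{Hypergraphs.}
Hypergraphs are finite and have no isolated vertices. We put $\|H\|=|V|+|E|$. We allow repeated edges, and we allow vertices that lie in the same edges. Removing such duplicates affects neither cover numbers nor minimum support sizes, so this convention does not change $h$. The \emph{dual} of a hypergraph is obtained by exchanging vertices and edges. The dual of a $(c,d)$-hypergraph is a $(d+1,c-1)$-hypergraph. For $c\ge2$, the class of $(c,d)$-hypergraphs is closed under disjoint unions, and cover numbers add under this operation.

Our upper bounds need less than bounded multi-intersection. We call $H$ a \emph{weak $(c,d)$-hypergraph} if $|e_1\cap\dots\cap e_c|\le d$ whenever
\[
e_1\supsetneq e_1\cap e_2\supsetneq\dots\supsetneq e_1\cap\dots\cap e_c .
\]
Every $(c,d)$-hypergraph has this property, and the property survives the deletion of vertices and edges. For instance, the hyperplanes of $\mathbb R^c$ induce a weak $(c,1)$-hypergraph on every finite point set, although for $c\ge3$ many hyperplanes can share many points.

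A \emph{flat} is a nonempty intersection of one or more edges. In a weak $(c,d)$-hypergraph, a chain $F_1\supsetneq F_2\supsetneq\cdots$ of flats has at most $c+d$ members. Indeed, choose edges $e_j\supseteq F_j$ with $e_j\not\supseteq F_{j-1}$ for $j\ge2$. Their successive intersections decrease strictly, so $|F_c|\le d$. Conversely, a bound $L$ on the length of such chains makes $H$ a weak $(L+1,0)$-hypergraph. The classes obtained in this way are the \emph{semi-ladder-free} classes~\cite{FPST,Guillemot}.

\begin{lemma}\label{lem:net}
Let $H$ be a weak $(c,d)$-hypergraph. If $X\subseteq V$ has a cover $\gamma$ of weight at most $w$, where $w\ge1$, then $X$ is contained in the union of $O(w^2)$ edges of $\supp(\gamma)$.
\end{lemma}

\begin{proof}
The sets $E_v=\{e\in E\mid v\in e\}$ form a set system of VC dimension less than $c+d$. Indeed, if $e_1,\dots,e_{c+d}$ were shattered, their successive intersections would decrease strictly, and $e_1\cap\dots\cap e_c$ would have at least $2^d>d$ vertices. The $\varepsilon$-net theorem~\cite{HW} says that, for a system of VC dimension at most $D$, a probability measure on its ground set and $0<\varepsilon\le1/2$, there are $O(\frac D\varepsilon\log\frac D\varepsilon)$ points of the support that meet all sets of measure at least $\varepsilon$. Apply it to the normalization of $\gamma$ with $\varepsilon=1/(2w)$.
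\end{proof}

A \emph{tree decomposition (TD)} of $H$ consists of a tree $T$ and \emph{bags} $X_u\subseteq V$, $u\in T$, such that every edge lies in a bag and $T_v=\{u\mid v\in X_u\}$ is connected for every vertex $v$. Its \emph{width} is $\max_u\rho^*_H(X_u)$, and $\fhw(H)$ is the least width of a TD. Using integral covers instead defines $\ghw(H)\ge\fhw(H)$. The \emph{primal graph} of $H$ joins two vertices if they share an edge. It has the same TDs as $H$, and each of its cliques lies in a bag. If $uw$ is an edge of $T$, the \emph{adhesion} $X_u\cap X_w$ meets every path of the primal graph that joins a bag on one side of $uw$ to a bag on the other side.

\paragraph{Linear programs.}
By LP duality, $\rho^*_H(X)$ is the maximum total of nonnegative weights on $X$ such that every edge receives at most $1$. We call $H$ \emph{exact} if there are nonnegative weights $x$ on the edges and $y$ on the vertices such that
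\[
\sum_{e\ni v}x(e)=1\quad\text{for all }v\in V,\qquad\sum_{v\in e}y(v)=1\quad\text{for all }e\in E.
\]
In this case both $x$ and $y$ have total $\rho^*(H)$. Let $\Sigma(c,d)$ be the set of cover numbers of $(c,d)$-hypergraphs.

\begin{lemma}\label{lem:sym}
For $c\ge2$ and $d\ge1$ we have $\Sigma(c,d)=\Sigma(d+1,c-1)$.
\end{lemma}

\begin{proof}
Take optimal primal and dual solutions $x,y$ for a $(c,d)$-hypergraph, and delete all edges and vertices on which they vanish. By complementary slackness the result is exact, with the same cover number. Its dual is exact by means of the same weights, so it also has this cover number. The reverse inclusion is symmetric.
\end{proof}

\section{The Growth of the Support of Fractional Edge Covers}\label{sec:tech}

\subsection{The main combinatorial result}

\begin{theorem}\label{thm:main}
Let $c\ge2$, $d\ge1$ and $s=\min\{c,d+1\}$. There is a constant $C$ such that the following statements hold.
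\begin{enumerate}[label=(\alph*)]
\item For every rational $k=p/q\ge1$, where $p,q$ are positive integers,
\[
h(c,d,k)\le A_{s+1}(k+\log^*p+C).
\]
In fact, the bound holds for every inclusion-minimal support of a cover of weight at most $k$ of a given vertex set, and such a cover can be found in polynomial time. For weak $(c,d)$-hypergraphs, the same is true with $c$ in place of $s$.
\item For all sufficiently large $k$, we have $h(c,d,k)\ge A_{s+1}(k/6-C)$.
\item If $c+d\ge5$, then for all sufficiently large $k$ we have $h(c,d,k)\ge A_{s+1}(k-C\log^*k)$.
\end{enumerate}
\end{theorem}

Example~\ref{ex:star} shows that (a) must depend on more than the size of $k$.

The first step of the proof turns the question about supports into a question about numbers: how closely can a cover number approach $k$ from above? This step allows us to exploit Lemma~\ref{lem:sym}, which is the source of the minimum in the definition of $s$.

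\begin{lemma}\label{lem:gapsupp}
\begin{enumerate}[label=(\roman*)]
\item Let $\mathcal C$ be a class of hypergraphs closed under deleting vertices and edges, with no cover number in the interval $(k,k+\delta)$. Let $H\in\mathcal C$ and $X\subseteq V(H)$. If $E'$ is inclusion-minimal among the supports of covers of $X$ of weight at most $k$, then $|E'|\le k+k^2/\delta$.
\item Let $c\ge2$, $d\ge1$ and $n\ge2$, where $n$ is an integer. If $\Sigma(c,d)$ meets $(k,k+1/n]$, then $h(c,d,k+2)>n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $N=|E'|>k$. In a cover of weight at most $k$ with support $E'$, some edge $e$ has weight at most $k/N$. Delete $e$ and divide the other weights by $1-k/N$. This gives a cover of $X$ of weight at most $k+k^2/(N-k)$. By minimality, the hypergraph induced by $E'\setminus\{e\}$ on $X$ has cover number greater than $k$. Hence $k^2/(N-k)\ge\delta$.

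(ii) Let $G$ be a $(c,d)$-hypergraph with $k<\rho^*(G)\le k+1/n$. The disjoint union of $G$ and $H_n$ has cover number at most $k+2$. Every cover of weight at most $k+2$ spends less than $2$ on $H_n$, so it uses all $n+1$ edges of $H_n$.
\end{proof}

The next two theorems answer the question about numbers. They are proved in the remaining subsections.

\begin{theorem}\label{thm:gap}
For $c\ge2$ and $d\ge1$ there is a constant $C$ with the following property. If $k=p/q\ge1$ and $H$ is a weak $(c,d)$-hypergraph with $\rho^*(H)>k$, then
\[
\rho^*(H)-k\ge1/A_{c+1}(k+\log^*p+C).
\]
\end{theorem}

\begin{definition}
A set of reals is \emph{$\varphi(t)$-dense} if it meets the interval $(t,\,t+1/\varphi(t)]$ for every sufficiently large real $t$. A class of hypergraphs is $\varphi(t)$-dense if its set of cover numbers is.
\end{definition}

\begin{theorem}\label{thm:dense}
Let $c\ge2$, $d\ge1$ and $s=\min\{c,d+1\}$. There is a constant $C$ such that
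\begin{enumerate}[label=(\roman*)]
\item $\Sigma(c,d)$ is $A_{s+1}(t/6-C)$-dense, and
\item if $c+d\ge5$, then $\Sigma(c,d)$ is $A_{s+1}(t-C\log^*t)$-dense.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:gap} and Lemma~\ref{lem:sym}, the set $\Sigma(c,d)$ avoids $(k,k+1/a)$, where $a=A_{s+1}(k+\log^*p+C)$ for a suitable $C$. We may assume $a\ge\max\{k,12\}$. By Lemma~\ref{lem:gapsupp}(i), an inclusion-minimal support has size at most
\[
k+k^2a\le2a^3\le2^a\le A_{s+1}(k+\log^*p+C+1).
\]
For weak $(c,d)$-hypergraphs we argue in the same way but omit Lemma~\ref{lem:sym}. To find a minimal support, delete edges one at a time as long as the covering LP keeps value at most $k$. This proves (a). Parts (b) and (c) follow from Theorem~\ref{thm:dense} with $t=k-2$ and Lemma~\ref{lem:gapsupp}(ii), after increasing $C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

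The argument builds on the refinement process of~\cite{GLPR}. We describe $V$ by a list of intersections of edges and consider a small LP associated with the list. The value of this LP has a small denominator. If $\rho^*(H)$ is very close to $k$, this forces some intersection to split into smaller ones. We arrange the process so that only about $k$ of the most expensive splits occur, and so that each split costs a single exponentiation.

Let $\delta=\rho^*(H)-k$. We may assume that $\delta\le1$ and that no edge is contained in another. Fix an optimal cover $\gamma$ of $H$. Its weight is at most $k+1\le2p$. For $X\subseteq V$ put $w(X)=\sum_{e\supseteq X}\gamma(e)$. Note that $w(e)=\gamma(e)$ for every edge $e$, and that $w(X)\ge1$ for every singleton $X$.

For $1\le j\le c-1$, a \emph{cell of level $j$} is a nonempty set $e_1\cap\dots\cap e_{c-j}$ such that the successive intersections decrease strictly. Thus the cells of level $c-1$ are the edges. The \emph{cells of level $0$} are the singletons. A \emph{list} is a family of cells with union $V$, where each cell has a recorded level.

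\begin{lemma}\label{lem:split}
Let $X$ be a cell of level $j$ with $w(X)\le1-\varepsilon$, where $\varepsilon>0$. Then $j\ge1$, and $X$ is the union of $O((p/\varepsilon)^2)$ cells of level $j-1$.
\end{lemma}

\begin{proof}
The set $X$ is not a singleton, so $j\ge1$. The restriction of $\gamma/\varepsilon$ to the edges $e\not\supseteq X$ is a cover of $X$ of weight at most $2p/\varepsilon$. By Lemma~\ref{lem:net}, $X$ is the union of $O((p/\varepsilon)^2)$ nonempty sets $X\cap e\subsetneq X$. For $j\ge2$ these are cells of level $j-1$. For $j=1$ each of them has at most $d$ elements, and we replace it by singletons.
\end{proof}

We refer to the replacement of $X$ by these cells as \emph{splitting} $X$.

\begin{lemma}\label{lem:deficit}
If a list has $r$ cells and $\delta\le1/(2q\,r!)$, then one of its cells satisfies $w(X)\le1-1/(4p\,r!)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the least weight of a function $\nu\colon E\to\mathbb R_{\ge0}$ with $\sum_{e\supseteq X}\nu(e)\ge1$ for all cells $X$ of the list. Every such $\nu$ covers $V$, so $\lambda>k$. The nonzero part of a basic optimal solution solves a nonsingular $0/1$ system of order at most $r$. Hence $\lambda$ has denominator at most $r!$, and $\lambda\ge k+\kappa$ with $\kappa=1/(q\,r!)$.

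Let $\mu$ be the minimum of $w$ on the list. If $\mu>0$, then $\gamma/\mu$ is feasible. In any case,
\[
\mu\le\frac{\rho^*(H)}{\lambda}\le\frac{k+\kappa/2}{k+\kappa}=1-\frac1{2(p\,r!+1)}\le1-\frac1{4p\,r!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Lemma~\ref{lem:net}, some $O(p^2)$ edges cover $V$. Split each of them that has $\gamma(e)\le1-1/(k+2)$. The resulting list has $O(p^6)$ cells. Since $\weight(\gamma)\le k+1$, fewer than $k+2$ of the edges remain unsplit. So at most $\lfloor k\rfloor+2$ cells have level $c-1$.

Along with the list we keep a counter $m$ such that the number $r$ of cells satisfies $r^2\le m$. Initially $m=m_0=C_0p^{12}$, where $C_0$ is a large constant. As long as $\delta\le2^{-m}$, we perform the following step. Since $2q\,r!\le2^m$, Lemma~\ref{lem:deficit} provides a cell that can be split with $\varepsilon=1/(4p\,r!)$. We split it and replace $m$ by $2^m$. The new list has
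\[
r+O\bigl((p^2r!)^2\bigr)=2^{O(\sqrt m\log m)}\le2^{m/2}
\]
cells, so the invariant is preserved.

To bound the counter, define $F_1(m)=2^m$ and $F_{j+1}(m)=F_j^{(2^m)}(2^m)$. These functions are increasing and satisfy $m<F_1(m)\le F_2(m)\le\cdots$. If the list has $n_j$ cells of level $j$, put
\[
\Phi=F_{c-1}^{(n_{c-1})}\circ\dots\circ F_2^{(n_2)}\circ F_1^{(n_1)}(m)\ \ge\ m .
\]
No step increases $\Phi$. Splitting a cell of level $1$ leaves $\Phi$ unchanged. Suppose that a cell of level $j\ge2$ is split at counter value $m$. Afterwards there are at most $2^m$ cells, so the part of the composition that belongs to the levels below $j$ has value at most $F_{j-1}^{(2^m)}(2^m)=F_j(m)$. This is paid for by the decrease of $n_j$.

In the same way, the levels below $c-1$ of the initial list are absorbed by one application of $F_{c-1}$. So initially $\Phi\le F_{c-1}^{(\lfloor k\rfloor+3)}(m_0)$. The counter increases in every step. Therefore the process stops, and it stops with
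\begin{equation}\label{eq:stop}
1/\delta<2^m,\qquad m\le F_{c-1}^{(\lfloor k\rfloor+3)}(m_0).
\end{equation}

It remains to compare $F_j$ with the Ackermann hierarchy. Let $\psi(m)=2^{m+2}$. We claim that $\psi(F_j(m))\le A_{j+1}(\psi(m))$. For $j=1$ this says $2^m+2\le2^{m+2}$. For the induction step, note that $\psi(2^m)\le A_{j+2}(2^m+2)$. Hence
\[
\psi(F_{j+1}(m))\le A_{j+1}^{(2^m)}\bigl(\psi(2^m)\bigr)\le A_{j+2}(2^{m+1}+2)\le A_{j+2}(\psi(m)).
\]
Finally, $\psi(m_0)\le A_3(\log^*p+C')\le A_{c+1}(\log^*p+C')$ for an integer constant $C'$. Now \eqref{eq:stop} gives
\[
1/\delta\le\psi(m)\le A_c^{(\lfloor k\rfloor+3)}(\psi(m_0))\le A_{c+1}(\lfloor k\rfloor+\log^*p+C'+3).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dense}(i)}

We start with a class of $(2,1)$-hypergraphs of exponential density. A cone operation, which generalizes Example~\ref{ex:star}, then turns a cover number $\sigma$ into $6-3/\sigma$. Sums of reciprocals gain one level of the hierarchy. This is the content of the following variant of the greedy expansion into unit fractions.

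\begin{lemma}\label{lem:greedy}
Let $i\ge2$ and let $S$ be $A_i(t^{1/3})$-dense. There is a constant $C$ such that, for all $\theta\in(0,2]$ and all integers $n\ge C$, there are $\sigma_1,\dots,\sigma_n\in S$, each greater than $\max\{1,1/\theta\}$, with
\[
0<\theta-\sum_{j=1}^n\frac1{\sigma_j}\le\frac1{A_{i+1}(n-C)} .
\]
\end{lemma}

\begin{proof}
Choose an integer $t_0\ge4^{12}$ such that the density condition holds for all $t\ge t_0$. Put $\theta_0=\theta$. Given $\theta_{j-1}>0$, let $t=\max\{t_0,1/\theta_{j-1}\}$. Choose $\sigma_j\in S$ with $t<\sigma_j\le t+1/A_i(t^{1/3})$, and put $\theta_j=\theta_{j-1}-1/\sigma_j>0$.

While $\theta_{j-1}>1/t_0$, each step subtracts at least $1/(t_0+1)$. So $\theta_C\le1/t_0$ for $C=2(t_0+1)$. For $j>C$ we have $t=1/\theta_{j-1}$ and
\[
\theta_j=\frac{\sigma_j-t}{\sigma_jt}\le\frac1{A_i(t^{1/3})} .
\]
Put $u_j=\lfloor\theta_j^{-1/4}\rfloor$. Since $t\ge4^{12}$, we have $t^{1/3}\ge4u_{j-1}$. Therefore $1/\theta_j\ge A_i(4u_{j-1})\ge A_i(u_{j-1})^4$, which gives $u_j\ge A_i(u_{j-1})$. As $u_C\ge1$, we conclude that $1/\theta_n\ge u_n\ge A_{i+1}(n-C)$.
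\end{proof}

\paragraph{The base class.}
For $N\ge0$, let $D_N$ have the vertices $u_j,v_j,w_j,z_j$ for $j\in[N]$ and one further vertex $u_{N+1}$. Its edges are $a_{N+1}=\{u_{N+1}\}$ and, for $j\in[N]$,
\[
a_j=\{u_j,v_j,w_j\},\qquad a_j'=\{w_j,u_{j+1}\},\qquad b_j=\{u_j,z_j\},\qquad b_j'=\{v_j,z_j\}.
\]
This is a $(2,1)$-hypergraph with edges of size at most $3$. It is exact, as the following weights show:
\begin{gather*}
x(a_j)=x(b_j)=2^{-j},\qquad x(a_j')=x(b_j')=1-2^{-j},\qquad x(a_{N+1})=2^{-N},\\
y(u_j)=y(v_j)=2^{j-N-1},\quad y(w_j)=1-2^{j-N},\quad y(z_j)=1-2^{j-N-1},\quad y(u_{N+1})=1.
\end{gather*}
Hence $\rho^*(D_N)=2N+2^{-N}$. Give color $0$ to all $u_j$ and $a_j$, color $1$ to all $v_j$ and $b_j$, and color $2$ to all other vertices and edges. This coloring is \emph{proper}: vertices in a common edge have distinct colors, and so do edges with a common vertex.

Let $\G_1$ be the class of nonempty disjoint unions of hypergraphs $D_N$. Using each of $D_1,\dots,D_N$ at most once and adding copies of $D_0$, we obtain every positive multiple of $2^{-N}$ that is at least $N(N+1)$ as a cover number. The choice $N=\lfloor\sqrt t/2\rfloor$ shows that $\G_1$ is $A_2(t^{1/3})$-dense.

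\begin{definition}
Let the vertices and edges of a hypergraph $G$ be colored by $\mathbb Z_3$. The \emph{cone} over $G$ is obtained as follows. Take three disjoint copies of $G$, with the colors shifted by $0$, $1$ and $2$. Their vertices are called \emph{inner vertices} and their edges \emph{side edges}. For each color, add a \emph{base edge} that consists of all inner vertices of this color. For each color, also insert a new vertex, an \emph{apex}, into all side edges of this color.
\end{definition}

In a cone, no base edge contains an apex, each side edge contains exactly one apex, and each inner vertex lies in exactly one base edge. Suppose that $G$ is exact, with weights $x,y$ and cover number $\sigma\ge1$. Give the side edges the weights $x/\sigma$ and the base edges the weight $1-1/\sigma$. Every edge of $G$ has exactly one copy of each color, so every vertex of the cone receives weight exactly $1$. Symmetrically, give the inner vertices the weights $y/\sigma$ and the apexes the weight $1-1/\sigma$. This shows that the cone is exact, with cover number $6-3/\sigma$.

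For $i\ge2$, let $\G_i$ be the class of nonempty disjoint unions of cones over members of $\G_{i-1}$. Members of $\G_1$ carry the proper coloring above. Members of the later classes are colored with color $0$ throughout.

\begin{lemma}\label{lem:classes}
For every $i\ge2$, the members of $\G_i$ are exact $(i,i-1)$-hypergraphs, and $\G_i$ is $A_{i+1}(t/6-C_i)$-dense for some constant $C_i$.
\end{lemma}

\begin{proof}
We use induction on $i$. Exactness was shown above. Suppose that $i$ edges of a cone over $G\in\G_{i-1}$ share $i$ vertices. At most one of these vertices is an apex, and at most one of these edges is a base edge. For $i\ge3$ it follows that $i-1$ edges of $G$ share $i-1$ vertices, a contradiction. Let $i=2$. An apex and a base edge cannot both occur. An apex would give two intersecting edges of the same color in a copy of $G$, and a base edge would give two vertices of the same color in one side edge. Both contradict properness. If neither occurs, then $G$ is not a $(2,1)$-hypergraph, which is again a contradiction.

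The class $\G_{i-1}$ is $A_i(t^{1/3})$-dense, by the above for $i=2$ and by induction otherwise. Given a large $t$, put $n=\lfloor t/6\rfloor+1$ and $\theta=(6n-t)/3\in(0,2]$. Lemma~\ref{lem:greedy} yields cover numbers $\sigma_1,\dots,\sigma_n$ of members of $\G_{i-1}$. The disjoint union of the cones over these members has cover number
\[
6n-3\sum_j\frac1{\sigma_j}=t+3\Bigl(\theta-\sum_j\frac1{\sigma_j}\Bigr)\in\Bigl(t,\ t+\frac3{A_{i+1}(n-C)}\Bigr].
\]
The factor $3$ is absorbed by increasing $C$ by $2$.
\end{proof}

Every $(s,s-1)$-hypergraph is a $(c,d)$-hypergraph. So Lemma~\ref{lem:classes} with $i=s$ proves Theorem~\ref{thm:dense}(i).

\subsection{Proof of Theorem~\ref{thm:dense}(ii)}

In the construction above, each reciprocal costs six units of weight. We now reduce this cost to one unit by letting all reciprocals share a common frame.

Let $t$ be large. By Lemma~\ref{lem:classes} with $i=2$, there is an integer $n=t-O(\log^*t)$, $n\le t$, with the following property: every interval of the form $(\xi,\,\xi+1/(2n^2)]$ with $\xi\ge t-n-2$ meets $\Sigma(2,1)$. Hence we can choose a $(2,1)$-hypergraph $G_0$ with
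\[
\rho^*(G_0)=t-n-2+\eta,
\]
where $\eta$ lies in any prescribed interval $(\eta_0,\,\eta_0+1/(2n^2)]$ with $\eta_0\ge0$. We shall construct a hypergraph $K$ with
\begin{equation}\label{eq:goal}
\rho^*(K)=n+2-\eta',\qquad0<\eta-\eta'\le1/A_{s+1}(n-O(1)).
\end{equation}
The disjoint union of $G_0$ and $K$ has cover number $t+\eta-\eta'$, which proves the claim.

\paragraph{The case $s=2$.}
Since $c+d\ge5$, Lemma~\ref{lem:sym} shows that $\Sigma(c,d)\supseteq\Sigma(2,3)$. So it suffices to construct a $(2,3)$-hypergraph $K$. Choose $\eta_0=1/n$ and put $\theta=n\eta-1\in(0,1/n]$. Lemma~\ref{lem:greedy} gives disjoint hypergraphs $G_1,\dots,G_n\in\G_1$ with cover numbers $\sigma_j>n$ and
\[
0<\theta-\sum_j1/\sigma_j\le1/A_3(n-O(1)).
\]
Let $x_j,y_j$ be weights that witness the exactness of $G_j$. Add vertices $v_0,\dots,v_n$. The edges of $K$ are $e_0=\{v_1,\dots,v_n\}$, the sets $g_j=V(G_j)$, and the sets $e\cup\{v_0,v_j\}$ for $e\in E(G_j)$. Any two of them share at most three vertices. Put $\eta'=(1+\sum_j1/\sigma_j)/n$. The weights
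\begin{gather*}
x(e_0)=1-\frac1n,\qquad x(g_j)=1-\frac1{n\sigma_j},\qquad x(e\cup\{v_0,v_j\})=\frac{x_j(e)}{n\sigma_j},\\
y(v_0)=1-\eta',\qquad y(v_j)=\eta'-\frac1{\sigma_j},\qquad y(v)=\frac{y_j(v)}{\sigma_j}\quad(v\in V(G_j))
\end{gather*}
are nonnegative and show that $K$ is exact, with $\rho^*(K)=n+2-\eta'$. Since $\eta-\eta'=(\theta-\sum_j1/\sigma_j)/n$, we have \eqref{eq:goal}.

\paragraph{The case $s\ge3$.}
Let $G\in\G_{s-1}$ have $N$ apexes, and hence $N$ base edges, and let $M\ge0$ be an integer. We form a \emph{block} from $G$ as follows. Add $M$ components called \emph{pads}, each with one vertex and one edge. Insert a new vertex $u$ into all side edges of $G$. Add a new edge $g$ that consists of $u$ and all inner vertices of $G$. Let $U$ be the set of apexes and pad vertices, and let $\F$ be the set of base edges and pad edges. The \emph{load} of the block is
\[
\sigma=N^2-2N+\rho^*(G)+M .
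\]
No edge of $G$ contains two apexes, so $\rho^*(G)\ge N\ge3$, and thus $\sigma\ge N$.

The set of loads is $A_s(\xi^{1/3})$-dense, where $\xi$ now denotes the variable. To see this, let $\xi$ be large and choose $\xi'\in[\sqrt\xi/2,\sqrt\xi/2+1)$ such that $\xi-\xi'$ is an integer. Lemma~\ref{lem:classes} gives $G\in\G_{s-1}$ with $0<\rho^*(G)-\xi'\le1/A_s(\xi^{1/3})$. Then $N\le\sqrt\xi/2+2$, so $M=\xi-\xi'-N^2+2N$ is a nonnegative integer. The resulting load is $\xi+(\rho^*(G)-\xi')$.

Choose $\eta_0=1/(2n)$. Then $\theta=2n-1/\eta$ lies in $(0,2]$. Lemma~\ref{lem:greedy} gives $n$ disjoint blocks, whose data we denote by $G_j,N_j,M_j,u_j,g_j,U_j,\F_j,\sigma_j$, such that $\tau=\sum_j(2-1/\sigma_j)$ satisfies
\[
0<\tau-1/\eta\le1/A_{s+1}(n-O(1)).
\]
To obtain $K$, add vertices $v_0,\dots,v_n$ and insert $v_0$ and $v_j$ into all edges of $\F_j$. Then add the edges
\[
e_0=\{v_1,\dots,v_n\}\cup U_1\cup\dots\cup U_n,\qquad e_j=\{v_0\}\cup U_j\quad(j\in[n]).
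\]
This description is invariant under duality, which exchanges $v_j$ with $e_j$, $u_j$ with $g_j$, $U_j$ with $\F_j$, and inner vertices with side edges.

We show that $K$ is exact. Let $x_j$ be the edge weights that witness the exactness of $G_j$. Their total is $N_j$ on the side edges, and hence $\rho^*(G_j)-N_j$ on the base edges. Put $\varepsilon_j=1/(\tau\sigma_j)$ and define $x$ by the following table.
\[
\begin{array}{c|c|c|c|c|c}
e_0&e_j&g_j&\text{side edge }e&\text{base edge }e&\text{pad edge}\\\hline
1-1/\tau&1/\tau-\varepsilon_j&1-\varepsilon_jN_j&\varepsilon_jx_j(e)&\varepsilon_j(N_j-1+x_j(e))&\varepsilon_j
\end{array}
\]
These weights are nonnegative, since $\tau\ge1$ and $\sigma_j\ge N_j$. The total weight of $\F_j$ is
\[
\varepsilon_j\bigl(N_j(N_j-1)+\rho^*(G_j)-N_j+M_j\bigr)=\varepsilon_j\sigma_j=1/\tau .
\]
Every vertex receives weight exactly $1$:
\begin{itemize}[nosep]
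\item A vertex of $U_j$ receives $1-\varepsilon_j$ from $e_0$ and $e_j$, and $\varepsilon_j$ from its other edges.
\item An inner vertex of $G_j$, and also $u_j$, receives $1-\varepsilon_jN_j$ from $g_j$ and $\varepsilon_jN_j$ from its other edges.
\item For $j\ge1$, the vertex $v_j$ receives $1-1/\tau$ from $e_0$ and $1/\tau$ from $\F_j$.
\item The vertex $v_0$ receives $\sum_j(2/\tau-\varepsilon_j)=1$.
\end{itemize}
The dual formulas give the vertex weights $y$, so $K$ is exact. Every edge other than $e_0$ contains exactly one of $v_0,u_1,\dots,u_n$, and $e_0$ contains none of them. Therefore $\rho^*(K)=n+2-1/\tau$. With $\eta'=1/\tau$ we have $\eta-\eta'=(\tau-1/\eta)\,\eta/\tau$, which gives \eqref{eq:goal}.

It remains to show that $K$ is an $(s,s-1)$-hypergraph. Suppose that all edges of a set $R$ contain all vertices of a set $P$, where $|P|=|R|=s\ge3$. Consider the edges through $v_0$. No vertex outside $\{v_0,\dots,v_n\}$ lies in three of them, and none of them contains two of $v_1,\dots,v_n$. So three such edges share at most two vertices, and some edge of $R$ avoids $v_0$. Hence $v_0\notin P$, and dually $e_0\notin R$. If $v_j\in P$ for some $j\ge1$, then $R\subseteq\F_j$, so all edges of $R$ contain $v_0$, which is impossible. Dually, $e_j\notin R$. Thus $P$ and $R$ belong to a single block, outside its pads. After removing $u_j$ and $g_j$ we find $s-1$ edges of $G_j$ with $s-1$ common vertices. This contradicts Lemma~\ref{lem:classes} and completes the proof of Theorem~\ref{thm:dense}.\qed

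\section{Applications and Extensions}\label{sec:apps}

\subsection{Checking Fractional Hypertree Width}

By Theorem~\ref{thm:main}, an algorithm that enumerates all edge sets of size up to $h(c,d,k)$ has an exponent that is at least a tower in $k$, for every $d\ge1$. We show that this enumeration can be avoided.

\begin{theorem}\label{thm:alg}
There is a computable function $f$ such that, given $c\ge2$, $d\ge1$, a rational $k\ge1$ and a weak $(c,d)$-hypergraph $H$, one can decide whether $\fhw(H)\le k$ in time $f(c,d,k)\cdot\|H\|^{O(k)}$. The constant in the exponent is absolute. The same holds for $\ghw$.
\end{theorem}

The idea is to add edges to the primal graph that a suitably normalized decomposition must respect. This resembles the improved graph used for treewidth~\cite{Bodlaender}. Once no more edges can be added, only few sets remain as possible bags. We use two known results. A \emph{minimal triangulation} of a graph is an inclusion-minimal chordal supergraph on the same vertex set.

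\begin{proposition}[Korchemna et al.~\cite{KLSSX}]\label{prop:approx}
Given a hypergraph $H$ and a rational $\omega\ge2$, in time $|V|^{\lfloor\omega\rfloor}\|H\|^{O(1)}$ one can either compute a TD of width $O(\omega\log^2\omega)$ or conclude that $\fhw(H)>\omega$.
\end{proposition}

\begin{proposition}[Bouchitt\'e and Todinca~\cite{BT}]\label{prop:pmc}
Let $\Omega$ be a maximal clique of a minimal triangulation of a graph $G$. Then no component $C$ of $G-\Omega$ has $N_G(C)=\Omega$. Moreover, any two vertices of $\Omega$ that are nonadjacent in $G$ lie in $N_G(C)$ for some component $C$ of $G-\Omega$.
\end{proposition}

Let $L=c+d$. Let $\hat h$ be the bound of Theorem~\ref{thm:main}(a) for weak $(c,d)$-hypergraphs, and put $b=2^{\hat h}$ and $Q=b^{2L+2}$. A TD is \emph{tame} if each of its adhesions is a union of at most $Q$ flats. The next lemma adapts the bag-maximality argument of~\cite{FGP,JACM}.

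\begin{lemma}\label{lem:tame}
If $\fhw(H)\le k$, then $H$ has a tame TD of width at most $k$.
\end{lemma}

\begin{proof}
First observe that if $F$ is a flat and each of $Z_1,\dots,Z_m$ is a union of at most $b$ flats, then $F\cap Z_1\cap\dots\cap Z_m$ is a union of at most $b^L$ flats. Indeed, either all $Z_i$ contain $F$, or some $F\cap Z_i$ is a union of at most $b$ flats properly contained in $F$. In the second case we repeat the argument for each of these flats. The depth of the recursion is at most $L$.

Take a TD of width at most $k$. By Theorem~\ref{thm:main}(a), each bag $X_u$ lies in a set $Z_u=B(\nu_u)$, where $\weight(\nu_u)\le k$ and $|\supp(\nu_u)|\le\hat h$. The set $Z_u$ is the union of the sets $\bigcap S$ over all $S\subseteq\supp(\nu_u)$ of weight at least $1$. So it is a union of at most $b$ flats. Enlarge each subtree $T_v$ to the component of $\{u\mid v\in Z_u\}$ that contains it. This gives a TD with bags $X_u\subseteq X_u'\subseteq Z_u$, which has width at most $k$.

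Let $F$ be one of the flats that make up $Z_u$, and choose a node $w$ with $F\subseteq X_w$. A vertex of $F$ belongs to $X_u'$ if and only if it belongs to $Z_z$ for every node $z$ on the path from $u$ to $w$. By the observation, $F\cap X_u'$ is a union of at most $b^L$ flats. Hence each new bag is a union of at most $b^{L+1}$ flats, and each adhesion is a union of at most $Q$ flats.
\end{proof}

\begin{definition}
A graph $G$ on $V$ is \emph{safe} if it contains the primal graph of $H$ and every tame TD of $H$ is a TD of $G$. A \emph{cut} of a set $W\subseteq V$ in $G$ is a triple $(P,R,\K)$ with the following properties. The sets $P,R\subseteq W$ are disjoint, and no edge of $G$ joins them. The set $\K$ consists of at most $Q$ components of $G-W$, and it includes every component that is adjacent to both $P$ and $R$.
\end{definition}

The next proof branches over tuples of flats, as Guillemot~\cite{Guillemot} does for Set Cover.

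\begin{lemma}\label{lem:cuts}
Let $G$ be safe, and let $W\subseteq e_1\cup\dots\cup e_\ell$ for given edges $e_i$ of $H$. Put $M=2^\ell(2Q+1)^{Q(L+1)}$. In time $(M\|H\|)^{O(1)}$ one can list at most $M$ cuts of $W$ such that the following holds. If $v,w\in W$ share no bag in some tame TD, then $v\in P$ and $w\in R$ for some listed cut $(P,R,\K)$.
\end{lemma}

\begin{proof}
For every $I\subseteq[\ell]$ put $W_1=W\cap\bigcup_{i\in I}e_i$ and $W_2=W\cap\bigcup_{i\notin I}e_i$, and run the following search. A state consists of sets $Y_1,\dots,Y_Q$, each of them empty or a flat, and a set $\K$ of at most $Q$ components of $G-W$. Initially all these sets are empty. Put $P=W_1\setminus\bigcup_iY_i$ and $R=W_2\setminus\bigcup_iY_i$. If $(P,R,\K)$ is a cut, we output it.

Otherwise, fix $v'\in P$ and $w'\in R$ that are equal, or adjacent, or both adjacent to a component $K\notin\K$ of $G-W$. For each $z\in\{v',w'\}$ and $i\in[Q]$, we create a branch in which $Y_i$ is replaced by the smallest flat containing $Y_i\cup\{z\}$, provided that such a flat exists. In the third case, if $|\K|<Q$, we also create a branch in which $K$ is added to $\K$. There are at most $2Q+1$ branches, and the depth is at most $Q(L+1)$.

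Suppose that $v,w\in W$ share no bag in a tame TD. Some edge of the tree has $T_v$ on one side and $T_w$ on the other. Let $V_1$ and $V_2$ be the unions of the bags on these two sides. The adhesion is $S=V_1\cap V_2=F_1\cup\dots\cup F_Q$, where each $F_i$ is empty or a flat. Take $I=\{i\mid e_i\subseteq V_1\}$. Then $W_1\subseteq V_1$ and $W_2\subseteq V_2$. Since $W=W_1\cup W_2$, we have $v\in W_1\setminus S$ and $w\in W_2\setminus S$.

We follow a path of the search along which $Y_i\subseteq F_i$ for all $i$ and every member of $\K$ meets $S$. Consider such a state that is not output. As $G$ is safe, $S$ meets every path of $G$ from $v'$ to $w'$. If $v'$ or $w'$ lies in some $F_i$, the corresponding branch preserves the invariant. Otherwise we are in the third case, and $S$ meets $K$. Each $F_i$ is a clique of $G$, so $S$ meets at most $Q$ components of $G-W$. Hence $|\K|<Q$, and the last branch preserves the invariant. The path ends in a listed cut with $\bigcup_iY_i\subseteq S$, and this cut has $v\in P$ and $w\in R$.
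\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We call a number \emph{bounded} if it is at most a computable function of $c$, $d$ and $k$.

\emph{Step 1: containers.} Apply Proposition~\ref{prop:approx} with $\omega=\lfloor k\rfloor+1$, and reject if it reports $\fhw(H)>\omega$. We may assume that the resulting TD has at most $|V|$ nodes. Let $\W$ be the family of unions of at most $\lfloor k\rfloor$ of its bags. As observed in~\cite{KLSSX}, every set $X$ with $\rho^*_H(X)\le k$ lies in a member of $\W$. Indeed, at most $\lfloor k\rfloor$ of the subtrees $T_v$, $v\in X$, can be pairwise disjoint, and for subtrees of a tree this implies that $\lfloor k\rfloor$ nodes meet all of them. Every $W\in\W$ has bounded $\rho_H^*(W)$. By Theorem~\ref{thm:main}(a), applied with an integer upper bound on this weight, we can compute a bounded number $\ell$ of edges that cover $W$.

\emph{Step 2: saturation.} Start with the primal graph $G$, which is safe. Compute the list of Lemma~\ref{lem:cuts} for each $W\in\W$. Suppose that some $W$ contains distinct nonadjacent vertices $v,w$ such that no cut listed for $W$ has $v\in P$ and $w\in R$. Then add the edge $vw$ to $G$ and recompute the lists. By Lemma~\ref{lem:cuts}, the graph remains safe. After at most $|V|^2$ rounds the following holds for every $W\in\W$:
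\begin{equation}\label{eq:sat}
\text{distinct $v,w\in W$ are nonadjacent}\iff\text{$v\in P$ and $w\in R$ for some listed cut.}
\end{equation}

\emph{Step 3: candidate bags.} Call two vertices of $W$ \emph{similar} if, for every listed cut $(P,R,\K)$, they agree on membership in $P$, on membership in $R$, and on adjacency to each member of $\K$. The number of similarity classes is bounded. Let $\Pc$ consist of all sets $\Omega$ with $\rho_H^*(\Omega)\le k$ that are unions of similarity classes of some $W\in\W$.

We claim that $\Pc$ contains every maximal clique $\Omega$ of a minimal triangulation of $G$ with $\rho_H^*(\Omega)\le k$. Choose $W\in\W$ with $\Omega\subseteq W$, and suppose that $v\in\Omega$ is similar to $v'\in W\setminus\Omega$. By \eqref{eq:sat}, $v$ and $v'$ are adjacent and have the same other neighbors in $W$. Also by \eqref{eq:sat}, a component of $G-W$ with two nonadjacent neighbors belongs to $\K$ for some listed cut. Such a component is therefore adjacent to both or neither of $v$ and $v'$.

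Let $C$ be the component of $G-\Omega$ that contains $v'$. Then $v\in N_G(C)$, and so is every neighbor of $v$ in $\Omega$. Let $w\in\Omega\setminus\{v\}$ be nonadjacent to $v$. By Proposition~\ref{prop:pmc}, there is an induced path from $v$ to $w$ whose interior lies in a component $C'$ of $G-\Omega$. Let $z$ be its second vertex. If $z\in W$, then $z$ is equal or adjacent to $v'$, so $C'=C$. Otherwise $z$ lies in a component $K\subseteq C'$ of $G-W$. The first vertex of $W$ after $z$ on the path is a neighbor of $K$ that is nonadjacent to $v$. So $K$ is adjacent to $v'$, and again $C'=C$. Hence $N_G(C)=\Omega$. This contradicts Proposition~\ref{prop:pmc} and proves the claim.

\emph{Step 4: dynamic programming.} We use the recurrence of~\cite{BT}, which was applied to hypergraph widths in~\cite{MTT}. A \emph{piece} is a component of $G$, or a component of $G-\Omega$ for some $\Omega\in\Pc$. A piece $C$ is \emph{good} if there is $\Omega\in\Pc$ such that
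\begin{equation}\label{eq:dp}
N_G(C)\subsetneq\Omega\subseteq N_G(C)\cup C
\end{equation}
and all components of $G[C\setminus\Omega]$ are good. These components are smaller pieces, so the good pieces can be determined in time polynomial in $|\Pc|+\|H\|$. We accept if all components of $G$ are good.

By induction, if $C$ is good, then $G[C\cup N_G(C)]$ has a TD with bags in $\Pc$ whose root bag contains $N_G(C)$. So acceptance implies $\fhw(H)\le k$.

Conversely, let $\fhw(H)\le k$. By Lemma~\ref{lem:tame} and safety, $G$ has a TD all of whose bags $X$ satisfy $\rho_H^*(X)\le k$. Hence $G$ has a minimal triangulation $\hat G$ all of whose maximal cliques lie in $\Pc$. We show by induction on $|C|$ that a piece $C$ is good whenever $N_G(C)$ is a clique of $\hat G$. This covers the components of $G$.

Deleting from $\hat G$ all edges between $C$ and $V\setminus(C\cup N_G(C))$ leaves two chordal graphs glued along a clique. This is again a chordal supergraph of $G$, so by minimality there are no such edges. In a clique tree of $\hat G$, the nodes that meet $C$ form a subtree. This subtree and the subtrees of the vertices of $N_G(C)$ intersect pairwise, so they have a common node. Its maximal clique $\Omega$ satisfies \eqref{eq:dp}. The components of $G[C\setminus\Omega]$ have their neighborhoods in $\Omega$, so they are good by induction.

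Since $|\W|\le(|V|+1)^k$ and $|\Pc|/|\W|$ is bounded, the running time is as claimed. For $\ghw$, let $Z_u$ in Lemma~\ref{lem:tame} be a union of at most $k$ edges, and admit to $\Pc$ only sets that are covered by at most $k$ edges. This condition can be tested in time $\|H\|^{O(k)}$, and the rest of the proof is unchanged.
\end{proof}

\subsection{Limits of Exact Computation}

Open Question~2 of~\cite{GLPR} asks whether checking $\ghw(H)\le k$ is fixed-parameter tractable for $(2,1)$-hypergraphs. We show hardness already for graphs. Thus the degree cannot be dropped from the parameters in~\cite{LRU}, unless $\mathrm{FPT}=\mathrm W[1]$.

The problem \textsc{Triangulating Colored Graphs} asks whether a properly $k$-colored graph has a TD in which no bag contains two vertices of the same color. With parameter $k$, it is W$[t]$-hard for every $t$~\cite{BFHWW}. Under the Exponential Time Hypothesis (ETH), it cannot be solved in time $f(k)n^{o(k)}$ for any computable $f$~\cite{deVlas}.

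\begin{theorem}\label{thm:whard}
For a graph $G$ and an integer parameter $k$, deciding $\ghw(G)\le k$ and deciding $\fhw(G)\le k$ are both W$[t]$-hard for every $t$. Under ETH, neither problem can be solved in time $f(k)\|G\|^{o(k)}$ for any computable $f$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be properly colored with $k\ge2$ colors. To obtain $G$, add a set $Z=\{z_1,\dots,z_k\}$ of new vertices, and join $z_i$ to all vertices of color $i$. Then, for every pair of distinct vertices $z\in Z$ and $v\in Z\cup V(\Gamma)$, add $2k+1$ new vertices that are adjacent to exactly $z$ and $v$.

Suppose that $\Gamma$ has a TD without repeated colors in a bag. Add $Z$ to all bags. Each bag is then covered by $k$ edges, one at each $z_i$. Every further vertex can be placed, together with its two neighbors, in a new leaf bag, which is covered by two edges. So $\fhw(G)\le\ghw(G)\le k$.

Conversely, take a TD of $G$ of width at most $k$. Its bags have at most $2k$ vertices, so any two vertices with $2k+1$ common neighbors share a bag. Hence, for every clique $Y$ of $\Gamma$, the set $Z\cup Y$ lies in a bag. The bags that contain $Z$ form a subtree, and their intersections with $V(\Gamma)$ therefore form a TD of $\Gamma$. If one of them contained two vertices $v,w$ of color $i$, it would contain the independent set $(Z\setminus\{z_i\})\cup\{v,w\}$ of size $k+1$. This contradicts the bound on the width.
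\end{proof}

Open Question~1 of~\cite{GLPR} asks whether $\fhw(H)$ can be computed exactly in polynomial time when $c$, $d$ and an upper bound on the width are fixed. The next theorem rules this out unless $\mathrm P=\mathrm{NP}$. Its proof also shows that $f$ in Theorem~\ref{thm:alg} cannot be polynomial in the denominator of $k$.

\begin{theorem}\label{thm:nphard}
Computing $\fhw(H)$ is NP-hard for $(2,1)$-hypergraphs with $\fhw(H)\le3$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a bipartite graph with sides $V_1,V_2$ of size $n$, and let $1\le t<n$ be an integer. It is NP-hard to decide whether $\Gamma$ has a vertex cover with at most $t$ vertices on each side. Indeed, this holds exactly if the bipartite complement of $\Gamma$ contains $K_{n-t,n-t}$, which is the \textsc{Balanced Complete Bipartite Subgraph} problem~\cite[GT24]{GJ}.

Add a vertex $z$. Let the edges of $H$ be $V_1$, $V_2$, the edges of $\Gamma$, and all pairs $\{z,v\}$ with $v\in V_1\cup V_2$. This is a $(2,1)$-hypergraph that is covered by three edges. We claim that the required vertex cover exists if and only if $\fhw(H)\le3-1/t$.

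Let $S_1\cup S_2$ be a vertex cover with $S_i\subseteq V_i$ and, without loss of generality, $|S_i|=t$. The two bags $V_1\cup S_2\cup\{z\}$ and $S_1\cup V_2\cup\{z\}$ form a TD. The first bag is covered by weight $1$ on $V_1$, weight $1-1/t$ on $V_2$, and weight $1/t$ on each $\{z,v\}$ with $v\in S_2$. The second bag is symmetric. So the width is at most $3-1/t$.

Conversely, take a TD of width at most $3-1/t$. Let $X_0,\dots,X_m$ be the bags on a path from a bag containing the clique $V_1\cup\{z\}$ to a bag containing the clique $V_2\cup\{z\}$. All of them contain $z$. None of them contains $t+1$ vertices from each side. Otherwise, weight $1/(t+1)$ on these vertices and $t/(t+1)$ on $z$ would be a dual solution of value $3-1/(t+1)$. In particular $|X_0\cap V_2|\le t$. Let $i<m$ be the last index with $|X_i\cap V_2|\le t$. Then $|X_{i+1}\cap V_1|\le t$. The adhesion $X_i\cap X_{i+1}$ meets every edge of $\Gamma$ and has at most $t$ vertices on each side.
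\end{proof}

\subsection{Extension to Fractional Hitting Sets}

A fractional hitting set of a hypergraph is a fractional edge cover of its dual. Duality replaces $(c,d)$ by $(d+1,c-1)$, which changes neither $s$ nor $c+d$. Theorem~\ref{thm:main} therefore also determines the growth of the bound for hitting sets whose existence was shown in~\cite{GLPR}.

\begin{corollary}\label{cor:hit}
Let $c\ge2$ and $d\ge1$. The optimal bound on the support of fractional hitting sets of weight at most $k$ in $(c,d)$-hypergraphs is $h(d+1,c-1,k)$. It satisfies the three estimates of Theorem~\ref{thm:main} with $s=\min\{c,d+1\}$.
\end{corollary}

\subsection{Bounded VC Dimension}

The idea of Lemma~\ref{lem:gapsupp}(ii) also proves Conjecture~1 of~\cite{GLPR}.

\begin{proposition}\label{prop:vc}
For every $n\ge2$ there is a hypergraph of VC dimension at most $2$ and cover number $3$ in which every cover of weight $3$ uses more than $n$ edges.
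\end{proposition}

\begin{proof}
Let $J_n$ consist of all $n$-element subsets of an $(n+1)$-element set. Uniform weights $1/n$ show that $J_n$ is exact, with cover number $1+1/n$. The disjoint union of $J_n$ and $H_n$ has cover number $3$. A cover of weight $3$ is optimal on $H_n$, so it uses all $n+1$ edges of $H_n$.

A shattered set of three vertices would lie within one of the two parts. It cannot lie in $H_n$, where two edges share at most one vertex. It cannot lie in $J_n$ either, since no edge meets three vertices of $J_n$ in exactly one vertex.
\end{proof}

\section{Conclusion \& Open Questions}\label{sec:concl}

\subsection{Conclusion}

The support of fractional covers in $(c,d)$-hypergraphs grows at level $\min\{c,d+1\}+1$ of the Ackermann hierarchy. Both the upper and the lower bound come from one quantity, the distance from $k$ to the next larger cover number. For checking fractional hypertree width, this growth affects only a multiplicative factor of the running time. The exponent is linear in $k$, and under ETH it cannot be sublinear.

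\subsection{The Three Smallest Cases}

For $(c,d)\in\{(2,1),(2,2),(3,1)\}$ we have shown that $h(c,d,k)$ is a tower of height $\Theta(k)$, but we have not determined the constant factor. The constructions for Theorem~\ref{thm:dense}(ii) need larger intersections than these hypergraphs allow. By Lemmas~\ref{lem:sym} and~\ref{lem:gapsupp}, the pairs $(2,2)$ and $(3,1)$ behave alike.

\begin{question}
Do $\frac1k\log^*h(2,1,k)$ and $\frac1k\log^*h(2,2,k)$ converge as the integer $k$ tends to infinity, and if so, to which values in $[1/6,1]$?
\end{question}

\subsection{The Factor in the Running Time}

The factor $f$ in Theorem~\ref{thm:alg} inherits the growth of $h$. Our hardness results do not show that this is necessary.

\begin{question}
For integer $k$, can $\fhw(H)\le k$ be checked on $(c,d)$-hypergraphs in time $f(c,d,k)\cdot\|H\|^{O(k)}$ with an elementary function $f$?
\end{question}

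\end{document}
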